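\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{pg}[thm]{}

\def\A{\mathbb{A}}\def\CC{\mathbb{C}}\def\FF{\mathbb{F}}
\def\PP{\mathbb{P}}\def\ZZ{\mathbb{Z}}
\def\cC{\mathcal{C}}\def\cD{\mathcal{D}}\def\cE{\mathcal{E}}
\def\cO{\mathcal{O}}\def\cS{\mathcal{S}}\def\cT{\mathcal{T}}\def\cW{\mathcal{W}}
\def\fg{\mathfrak{g}}\def\fE{\mathfrak{E}}\def\bW{\mathbf{W}}\def\one{\mathbf{1}}
\def\nm{\lvert\,\cdot\,\rvert}\def\N{\mathrm{N}}
\def\tor{\mathrm{tor}}\def\nil{\mathrm{nil}}
\def\Re{\operatorname{Re}}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Eis}{Eis}\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\tr}{tr}
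\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\vol}{vol}

\title[Toroidal forms of higher rank and arbitrary level]{Toroidal automorphic forms of higher rank and arbitrary level for function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A function on the adelic quotient of $\PGL(n)$ is toroidal if all its translates integrate to zero along every anisotropic maximal torus. For $n=2$ and function fields of odd characteristic, Lorscheid described toroidal Eisenstein series by the zeros of Hecke $L$-series and counted the unramified ones.

We determine all smooth toroidal functions for every $n\geq3$, every global function field and every level. No growth or finiteness condition is assumed. They are sums of derivatives of mirabolic Eisenstein series, taken either at zeros of Hecke $L$-series or at trivial zeros of imprimitive $L$-series. In particular, no non-zero cusp form is toroidal. We give the dimension at every level. In the unramified case it is $2h(g_F-1)+2$, where $g_F$ is the genus and $h$ the class number.
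\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Zagier's paper \cite{Zagier} starts from a formula of Hecke: the integral of an Eisenstein series on $\GL(2)$ along the torus of a quadratic extension $E/F$ is a multiple of $\zeta_E$. Since $\zeta_F$ divides every $\zeta_E$, each zero of $\zeta_F$ gives an automorphic form whose integrals along all these tori vanish. Zagier proposed to study the space of all such \emph{toroidal} forms.

Wielonsky (\cite{Wielonsky}) extended the formula to $G=\GL(n)$. For a Schwartz-Bruhat function $\Phi$ on $\A^n$ and a Hecke quasi-character $\chi$, the \emph{mirabolic Eisenstein series} is
\begin{equation}\label{eis}
\Eis(g,\Phi,\chi,s)=\int_{F^\times\backslash\A^\times}\ \sum_{\xi\in F^n-\{0\}}\Phi(z\xi g)\,\chi(\det zg)\,|\det zg|^s\,d^\times z .
\end{equation}
Its integral along the torus of an extension $E/F$ of degree $n$ is a multiple of $L_E(\chi\circ\N_{E/F},s)$.

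Let $F$ be a function field of characteristic $p$, genus $g_F$ and class number $h$. For $n=2$ and odd $p$, Lorscheid (\cite{Lorscheid}) proved that the derivatives of order less than $m$ of all Eisenstein series attached to $\chi$ are toroidal exactly when the $L$-series of $\chi$ has a zero of order at least $m$. He deduced that the unramified ones span a space of dimension $h(g_F-1)+1$. Cornelissen and Lorscheid (\cite{CL2}) asked for an extension to $\GL(n)$. They pointed out the obstacle: no formula is available for the toroidal integrals of cusp forms or of the other Eisenstein series.

We settle this problem for function fields. Let $n\geq3$, and call a function smooth if it is right invariant under an open subgroup. We prove the following.
\begin{enumerate}
\item Every smooth toroidal function is a linear combination of Laurent coefficients of the series \eqref{eis}. Any other smooth function has a non-zero toroidal integral for an extension that is totally ramified at a given place (Theorem \ref{thm_eisenstein}).
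\item If $\Re\chi=1/2$, then $L_E(\chi\circ\N_{E/F},s)/L(\chi,s)$ is non-zero at $s=0$ for some extension $E$ of degree $n$. Finitely many completions of $E$ can be prescribed (Theorem \ref{thm_nonvanishing}).
\item The space of toroidal functions is the direct sum of three explicit parts. The first comes from the zeros of Hecke $L$-series. The second comes from the trivial zeros that appear when Euler factors are removed, and it contains no unramified form. The third is the image of the second under the transpose inverse (Theorem \ref{thm_main}).
\item This space is admissible, and Theorem \ref{thm_dimension} gives its dimension at every level. Its unramified part has dimension $2h(g_F-1)+2$.
\end{enumerate}
These statements hold in every characteristic. If $p\geq n-1$, one can prescribe finitely many further completions in (1). Statement (2) includes $n=2$, and so removes the hypothesis $p\neq2$ from Lorscheid's results (Remark \ref{rem_two}).

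We review related work and the sources of our methods. For $n=2$, the toroidal integrals of cusp forms are governed by Waldspurger's formula, which Qiu (\cite{Qiu}) proved for all function fields. Number fields are treated in \cite{CL2}, and Suzuki and Wakatsuki (\cite{SW}) proved non-vanishing of these integrals with prehomogeneous zeta functions. Lachaud (\cite{Lachaud}) studied toroidal forms on $\GL(n)$ that are built from the series \eqref{eis}.

Our main tool is Poisson summation on the Lie algebra, in the simplest case of the trace formula of \cite{Chaudouard}. The idea of integrating a kernel against an Eisenstein series is due to Jacquet and Zagier (\cite{JZ}). It was taken up for $\GL(n)$ by Yang (\cite{Yang}), where a product like \eqref{product} appears, and for the Lie algebra by Cheng (\cite{Cheng}). The test functions of Lemma \ref{lemma_test} are modelled on the compact approximations of unipotent groups in \cite{Rodier} and \cite{MW}. We also use the exchange of roots (\cite{GRS}) and the principle that a minimal representation is controlled by its restriction to parabolic subgroups (\cite{KS}). For the Fourier expansion of minimal forms over number fields, see \cite{AGKLP}. The central new step is an exact expression of a unipotent Fourier coefficient as a finite sum of toroidal integrals.

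The paper has four parts. Part \ref{part1} contains the definitions and the theta series that we use. Part \ref{part2} decides when a mirabolic Eisenstein series is toroidal. Part \ref{part3} shows that there are no other toroidal functions. Part \ref{part4} combines these results and computes the dimensions.

\part{Notations and definitions}\label{part1}

This part fixes the notation and explains how theta series produce linear combinations of toroidal integrals.

\section{Toroidal functions}

\begin{pg}
Let $F$ be a global function field with constant field $\FF_q$ and adele ring $\A$. For a place $v$, the symbols $F_v$, $\cO_v$, $\pi_v$ and $q_v$ have their usual meaning. Fix a non-trivial character $\psi$ of $\A/F$. Let $\Xi$ be the group of quasi-characters of $\A^\times/F^\times$, and define $\Re\chi$ by $|\chi|=\nm^{\Re\chi}$. We write $\cS(\,\cdot\,)$ for locally constant functions of compact support and $\one$ for characteristic functions. We give $\cO_v^\times$ volume $1$, and we suppress positive constants that depend only on Haar measures.

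Let $G=\GL(n)$, with $n\geq3$ unless stated otherwise. Let $Z$ be its centre, $B$ the upper triangular subgroup and $N$ the unipotent radical of $B$. Put $K_v=G(\cO_v)$ and $K=\prod K_v$. Vectors are rows, with standard basis $e_1,\dots,e_n$. The matrix units are $e_{ij}$, and $x_{ij}(t)=1+te_{ij}$. We put $[H]=H_F\backslash H_\A$ if $H$ is unipotent, and $[H]=H_FZ_\A\backslash H_\A$ if $H$ is $G$ or a maximal torus.

Let $\cC$ be the space of all smooth functions on $[G]$. The group $G_\A$ acts on it by right translation.
\end{pg}

\begin{df}
An \emph{extension} means a separable field extension $E/F$ of degree $n$, with norm $\N$. An identification $E\simeq F^n$ defines a maximal torus $T$ with $T_F=E^\times$, and $[T]$ is compact. A function $f\in\cC$ is \emph{$E$-toroidal} if
\[ f_T(g)=\int_{[T]}f(tg)\,dt \]
vanishes for all $g\in G_\A$. It is \emph{toroidal} if it is $E$-toroidal for all extensions $E$. The toroidal functions form a subrepresentation $\cC_\tor$ of $\cC$.
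\end{df}

\begin{pg}\label{pg_det}
Put $g^\iota={}^tg^{-1}$ and $f^\iota(g)=f(g^\iota)$. The tori $T$ and $T^\iota$ belong to the same field, so $\iota$ preserves $E$-toroidality.

Let $\cD\subset\cC$ be the space of $\SL_n(\A)$-invariant functions. It is spanned by the characters $\omega\circ\det$ with $\omega\in\Xi$ and $\omega^n=1$. If $E$ contains the class field of $\omega$, then $\omega\circ\N=1$, and $\omega\circ\det$ is not $E$-toroidal. Hence $\cD\cap\cC_\tor=0$.
\end{pg}

\section{Theta series on the Lie algebra}

In this section, $n=2$ is allowed.

\begin{pg}\label{pg_cyclic}
Let $\fg$ be the space of $n\times n$ matrices, with Fourier transform $\hat\varphi(\gamma)=\int\varphi(Y)\psi(-\tr\gamma Y)\,dY$. For $\varphi=\bigotimes\varphi_w\in\cS(\fg_\A)$, put
\[ \Theta_\varphi(x)=\sum_{Y\in\fg_F}\varphi(x^{-1}Yx). \]
By Poisson summation, $\Theta_\varphi=\Theta_{\hat\varphi}$.

Let $X=e_{12}+e_{23}+\dots+e_{n-1,n}$. Suppose that $Y$ is nilpotent and that the matrix $x$ with rows $\xi,\xi Y,\dots,\xi Y^{n-1}$ is invertible. Then $x$ is the unique element of $G$ with $Y=x^{-1}Xx$ and $\xi=e_1x$.
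\end{pg}

\begin{lemma}\label{lemma_theta}
Suppose that for some place $v$, all matrices in $\supp\hat\varphi_v$ have irreducible separable characteristic polynomial. Then $\Theta_\varphi$ has compact support on $[G]$. For every open subgroup $K'\subset K$, there are finitely many $c_i\in\CC$, $g_i\in G_\A$ and extensions $E_i$, with tori $T_i$, such that
\[ \int_{[G]}f\,\Theta_\varphi=\sum_i c_i\,f_{T_i}(g_i)\qquad\text{for all }f\in\cC^{K'}. \]
For every place $w$, we have $E_i\otimes F_w\simeq F_w[\gamma]$ for some $\gamma\in\supp\hat\varphi_w$.
\end{lemma}

\begin{proof}
The characteristic polynomial is bounded on $\supp\hat\varphi$, so finitely many conjugacy classes contribute to $\Theta_{\hat\varphi}$. Each is the class of a generator $\gamma$ of an extension, and the corresponding torus $T$ is the centralizer of $\gamma$.

The condition $x_w^{-1}\gamma x_w\in\pi_w^{-a}\fg(\cO_w)$ says that the lattice $\cO_w^nx_w^{-1}$ is stable under $\pi_w^a\gamma$. Such lattices form finitely many $T(F_w)$-orbits, and a single orbit if $a=0$ and $\cO_w[\gamma]$ is the maximal order. So $\hat\varphi(x^{-1}\gamma x)$ has compact support on $T_\A\backslash G_\A$. As $[T]$ is compact, the first claim follows. The class of $\gamma$ contributes $\int_{T_\A\backslash G_\A}\hat\varphi(x^{-1}\gamma x)f_T(x)\,dx$, which is a finite sum of the required form.
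\end{proof}

\begin{pg}\label{pg_nil}
Let $\Theta^\nil_\varphi$ be the subsum of $\Theta_\varphi$ over the nilpotent matrices. Let $v_1\neq v$ be a place. Multiply $\varphi_{v_1}$ by the characteristic function of the set of matrices whose characteristic polynomial is very close to that of $X$. This does not change $\Theta^\nil_\varphi$, and by the product formula it removes all other terms. So Lemma \ref{lemma_theta} also holds for $\Theta_\varphi^\nil$, with the last assertion restricted to $w\neq v_1$.
\end{pg}

\part{Toroidal Eisenstein series}\label{part2}

We compute the order of vanishing of the toroidal integrals of mirabolic Eisenstein series, first for one torus and then for all tori together.

\section{Review of $L$-series and Eisenstein series}

\begin{pg}\label{pg_L}
Write $\ord L(\chi)$ for the order of $L(\chi,s)$ at $s=0$. We use two results of Weil (\cite{Weil2}). First, for every global function field, $\ord L(\chi)=-1$ if $\chi\in\{1,\nm\}$, and $\ord L(\chi)=0$ for all other $\chi$ with $\Re\chi\neq1/2$. Second, Artin $L$-series have no poles inside the critical strip. Since $L_E(\chi\circ\N,s)/L(\chi,s)$ is a shift of an Artin $L$-series, this gives
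\begin{equation}\label{artin}
\ord L_E(\chi\circ\N)\geq\ord L(\chi)\qquad\text{if }\Re\chi=1/2.
\end{equation}
We use Tate's local and global theory (\cite[Ch.~VII]{Weil}) freely.
\end{pg}

\begin{pg}\label{pg_eis}
The following facts are in \cite[\S4]{JS}. The series \eqref{eis} is meromorphic in $s$. It is holomorphic at $s=0$ unless $\chi^n\in\{1,\nm^n\}$. If $\chi^n=1$, it has at most a simple pole there, and the residue is a non-zero constant times $\Phi(0)\chi(\det g)$. Moreover,
\[ \Eis(g,\Phi,\chi,s)=\Eis(g^\iota,\hat\Phi,\chi^{-1}\nm,-s). \]

Let $\Eis^{(j)}(\Phi,\chi)$ be the coefficient of $s^j$ in the expansion at $s=0$. It is an automorphic form. Let $\cE(\chi)$ be the span of these forms for all $\Phi$ and $j$, and put $\cE=\sum_\chi\cE(\chi)$. Then $\cD\subset\cE$ and $\cE(\chi)^\iota=\cE(\chi^{-1}\nm)$. So it suffices to study $\Re\chi\leq1/2$.
\end{pg}

\begin{pg}\label{pg_hecke}
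Let $\mathsf T_w$ be the Hecke operator of $K_w\diag(\pi_w,1,\dots,1)K_w$. Suppose that $\chi_w$ is unramified and $\Phi_w=\one_{\cO_w^n}$. Summing over the lattices that contain $\cO_w^n$ with index $q_w$, we see that $\mathsf T_w$ acts on \eqref{eis} by $\lambda_w(\chi\nm^s)$, where
\[ \lambda_w(\chi)=(q_w+\dots+q_w^{n-1})\,\chi(\pi_w)+\chi(\pi_w)^{1-n}. \]
If $\Re\chi\leq1/2$ and $q_w$ is large, then $\lambda_w(\chi\nm^s)-\lambda_w(\chi)$ has a simple zero at $s=0$. Indeed, $(n-1)|\chi(\pi_w)|^{-n}\leq(n-1)q_w^{n/2}<q_w^{n-1}$.
\end{pg}

\begin{pg}\label{pg_local}
Let $I_v(\chi)$ be the space of locally constant functions $\sigma$ on $F_v^n-\{0\}$ with $\sigma(z\xi)=\chi_v^{-n}(z)\sigma(\xi)$, with the action $(g\sigma)(\xi)=\chi_v(\det g)\sigma(\xi g)$. We need the following cases of \cite[Thm.~4.2, Prop.~4.6, Thm.~6.1]{Zelevinsky}. The representation $I_v(\chi)$ is irreducible unless $\chi_v^n\in\{1,\nm^n\}$. If $\chi_v^n=1$, its only proper non-zero subrepresentation consists of the constants. The quotient $Q_v(\chi)$ is irreducible, and for $n\geq3$ it is not isomorphic to $Q_v(\chi^{-1})^\iota$.
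\end{pg}

\begin{pg}\label{pg_sigma}
Let $\Re\chi\leq1/2$. A vector is \emph{primitive} if it lies in $\cO_v^n-\pi_v\cO_v^n$. Let $\cS_v^0(\chi)$ be the space of $\Phi\in\cS(F_v^n)$ that are supported on primitive vectors, have integral zero, and satisfy $\Phi(z\xi)=\chi_v^{-n}(z)\Phi(\xi)$ for $z\in\cO_v^\times$. Let $\cS_v^1(\chi)$ be $\CC\one_{\cO_v^n}$ if $\chi_v^n$ is unramified, and $0$ otherwise. For a finite set $\Sigma$ of places, put
\[ \cS(\chi,\Sigma)=\bigotimes_{v\in\Sigma}\cS_v^0(\chi)\otimes\bigotimes_{v\notin\Sigma}\cS_v^1(\chi). \]
Let $\cE(\chi,\Sigma)$ be spanned by the $\Eis^{(j)}(\Phi,\chi)$ with $\Phi\in\cS(\chi,\Sigma)$.

The series \eqref{eis} depends on $\Phi_v$ only through the function $\int\Phi_v(z\xi)\chi_v^n(z)|z|^{ns}d^\times z$ of primitive $\xi$. This function is $\Phi_v$ if $\Phi_v\in\cS_v^0(\chi)$, and it is the constant $L_v(\chi^n,ns)$ for the generator of $\cS_v^1(\chi)$. So every series \eqref{eis} is a combination, with meromorphic coefficients, of series with $\Phi$ in the spaces $\cS(\chi,\Sigma)$.

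Let $\epsilon_v$ be the projector onto the vectors on which $K_v$ acts by $\chi_v\circ\det$. On $\cE(\chi,\Sigma)$, it is $0$ for $v\in\Sigma$ and $1$ for $v\notin\Sigma$. Hence $\cE(\chi)=\bigoplus_\Sigma\cE(\chi,\Sigma)$, and every subrepresentation inherits this decomposition. Every non-zero element of $\cE(\chi,\Sigma)$ has the form
\begin{equation}\label{form}
f=\sum_{j\leq l}\Eis^{(j)}(\Phi_j,\chi),\qquad\Phi_j\in\cS(\chi,\Sigma),\quad\Phi_l\neq0.
\end{equation}
The sum starts at $j=-1$ if $\chi^n=1$ and $\Sigma=\emptyset$, and at $j=0$ otherwise.
\end{pg}

\begin{lemma}\label{lemma_separate}
Let $\Re\chi\leq1/2$. Let $\ell$ be a non-zero linear form on $\cS(F_v^n-\{0\})$, respectively on $\cS(F_v^n)$, with $\ell(\Phi(z\,\cdot))=\chi_v^{-n}(z)\ell(\Phi)$ for $z\in F_v^\times$. Then the forms $\Phi\mapsto\ell(\Phi(\cdot\,g))$, for $g\in G(F_v)$, separate the points of $\cS_v^0(\chi)$, respectively of $\cS_v^1(\chi)$.
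\end{lemma}

\begin{proof}
In the first case, $\ell$ factors through $I_v(\chi)$. By paragraph \ref{pg_local}, the image of any non-zero element of $\cS^0_v(\chi)$ generates $I_v(\chi)$.

In the second case, we may assume that $\chi_v^n$ is unramified. Then $\ell$ is non-zero on an $\cO_v^\times$-invariant function. These functions are spanned by characteristic functions of lattices, because $\cO_v^\times(e_1+\pi_v^a\cO_v^n)$ is the difference of two lattices for $a\geq1$.
\end{proof}

\section{The case of a single torus}

\begin{pg}
Let $E$ be an extension with torus $T$, and identify $\A^n$ with $\A_E$. Unfolding \eqref{eis} gives the formula of Hecke and Wielonsky:
\begin{equation}\label{hecke}
\Eis_T(g,\Phi,\chi,s)=\chi(\det g)|\det g|^s\,L_E(\chi\circ\N,s)\prod_v\ell_{v,s}\bigl(\Phi_v(\cdot\,g_v)\bigr).
\end{equation}
Here $\ell_{v,s}$ is the Tate integral over $(E\otimes F_v)^\times$, divided by the Euler factors above $v$. It is entire in $s$, and almost all factors equal $1$. For $\Re\chi\leq1/2$, put
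\[ m_E(\chi,\Sigma)=\ord L_E(\chi\circ\N)+\#\{v\in\Sigma\mid\chi_v\circ\N=1\text{ on }(E\otimes F_v)^\times\}. \]
\end{pg}

\begin{prop}\label{prop_order}
Let $\Phi\in\cS(\chi,\Sigma)$ be non-zero. The minimum over $g\in G_\A$ of the order of $\Eis_T(g,\Phi,\chi,s)$ at $s=0$ is $m_E(\chi,\Sigma)$.
\end{prop}

\begin{proof}
The form $\ell_{v,0}$ is a tensor product over the places of $E$ above $v$. Each factor is a non-zero multiple of evaluation at $0$ if $\chi\circ\N$ is trivial at that place, and has full support otherwise. So $\ell_{v,0}\neq0$, and it vanishes on $\cS(F_v^n-\{0\})$ if and only if $\chi_v\circ\N=1$.

In the latter case, $\lim_{s\to0}s^{-1}\ell_{v,s}$ is a homogeneous form on $\cS(F_v^n-\{0\})$. It is non-zero, since $\ell_{v,s}(\one_\Lambda-\one_{\pi_v\Lambda})=1-q_v^{-ns}$ for the maximal order $\Lambda$.

Thus \eqref{hecke} has order at least $m_E(\chi,\Sigma)$. Up to a non-zero factor, the coefficient of that order is a tensor product of forms as in Lemma \ref{lemma_separate}. Tensor products of separating families are separating, so this coefficient is non-zero for some $g$.
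\end{proof}

\begin{thm}\label{thm_single}
The function \eqref{form} is $E$-toroidal if and only if $l<m_E(\chi,\Sigma)$. In particular, $\cE(\chi)$ contains no non-zero $E$-toroidal function if $\Re\chi<0$.
\end{thm}

\begin{proof}
Put $H(g,s)=\sum_js^{-j-1}\Eis_T(g,\Phi_j,\chi,s)$, and choose $w$ as in paragraph \ref{pg_hecke}. The toroidal integral of $(\mathsf T_w-\lambda_w(\chi))^if$ is
\[ \Res_{s=0}\ \bigl(\lambda_w(\chi\nm^s)-\lambda_w(\chi)\bigr)^iH(g,s). \]
So $f$ is $E$-toroidal if and only if $H(g,s)$ is holomorphic at $s=0$ for all $g$. By Proposition \ref{prop_order}, the minimal order of $H(g,s)$ is $m_E(\chi,\Sigma)-l-1$. If $\Re\chi<0$, then $m_E(\chi,\Sigma)=0$.
\end{proof}

\section{Non-vanishing of $L$-series in extensions of degree $n$}

\begin{thm}\label{thm_nonvanishing}
Let $n\geq2$ and $\Re\chi=1/2$. For $v$ in a finite set $S$, let $E_v$ be an \'etale $F_v$-algebra of degree $n$. Then there is an extension $E$ with $E\otimes F_v\simeq E_v$ for $v\in S$ and $\ord L_E(\chi\circ\N)=\ord L(\chi)$.
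\end{thm}

\begin{pg}
We begin with a local computation. For $\varphi\in\cS(\fg(F_v))$, $\Phi\in\cS(F_v^n)$ and large $\Re s$, put
\[ J_v(s)=\int_{G(F_v)}\varphi(x^{-1}Xx)\,\Phi(e_1x)\,\chi(\det x)|\det x|^s\,dx. \]
Let $\chi_j=(\chi\nm^s)^j\nm^{1-j}$. Let $\mathfrak n_2$ be spanned by the $e_{ij}$ with $j\geq i+2$. For $k\in K_v$, put
\[ \Psi_k(y_0,\dots,y_{n-1})=\int_{\mathfrak n_2}\varphi\Bigl(k^{-1}\Bigl(\sum_{i\geq1}y_ie_{i,i+1}+Y\Bigr)k\Bigr)dY\int_{F_v^{n-1}}\Phi((y_0,\xi)k)\,d\xi. \]
Write $x=utk$ with $u\in N$ and $t$ diagonal. By paragraph \ref{pg_cyclic}, the map $u\mapsto(u^{-1}Xu,e_1u)$ is an isomorphism over $\ZZ$ from $N$ onto $(X+\mathfrak n_2)\times\{(1,\xi)\}$. So it preserves measures. In the coordinates $y_0=t_1$ and $y_i=t_{i+1}/t_i$, we have $\det t=\prod y_i^{n-i}$. The modulus character and the Jacobians of the action of $t$ contribute $\prod|y_i|^{1-(n-i)}$. Therefore
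\begin{equation}\label{local}
J_v(s)=\int_{K_v}\chi(\det k)\int_{(F_v^\times)^n}\Psi_k(y)\prod_{i=0}^{n-1}\chi_{n-i}(y_i)\,d^\times y\,dk.
\end{equation}
If $\chi_v$ is unramified, $\varphi=\one_{\fg(\cO_v)}$ and $\Phi=\one_{\cO_v^n}$, this equals $\prod_{j=1}^nL_v(\chi_j,0)$.
\end{pg}

\begin{lemma}\label{lemma_gamma}
Let $\Re\chi=1/2$ and let $E_v$ be \'etale of degree $n$. There are $\varphi$ and $\Phi$ such that $F_v[\gamma]\simeq E_v$ for all $\gamma\in\supp\hat\varphi$, and such that $J_v(s)/\prod_jL_v(\chi_j,0)$ is holomorphic and non-zero at $s=0$.
\end{lemma}

\begin{proof}
For a matrix $\gamma$ and a column $\zeta$, put $\Delta(\gamma,\zeta)=\det(\zeta,\gamma\zeta,\dots,\gamma^{n-1}\zeta)$. Let $\gamma_0$ be the companion matrix of a generator of $E_v$, so that $\Delta(\gamma_0,{}^te_1)=1$. Let $\hat\varphi$ and $\hat\Phi$ be the characteristic functions of small neighbourhoods of $\gamma_0$ and ${}^te_1$. On their supports, $F_v[\gamma]\simeq E_v$, and $\Delta$ is a unit in the kernel of $\chi_v$.

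The Fourier transform of $\Psi_k$ is
\[ \hat\Psi_k(\eta)=\int\hat\varphi\Bigl(k^{-1}\Bigl(\sum_{i\geq1}\eta_ie_{i+1,i}+b\Bigr)k\Bigr)db\ \cdot\ \hat\Phi(\eta_0k^{-1}\,{}^te_1), \]
where $b$ runs through all upper triangular matrices. The value of $\Delta$ at the two arguments is $(\det k)^{-1}\prod\eta_i^{n-i}$.

Apply Tate's local functional equation to each variable in \eqref{local}. The new integrand is $\hat\Psi_k(\eta)$ times $\chi(\det k)\,(\chi^{-1}\nm^{1-s})(\prod\eta_i^{n-i})$, and the second factor is $1$ on the support. So the new integral is a positive constant, and
\[ J_v(s)=\varepsilon(s)\prod_{j=1}^n\frac{L_v(\chi_j,0)}{L_v(\chi_j^{-1},1)} \]
with $\varepsilon$ entire and nowhere zero. At $s=0$, the denominators are finite and non-zero, since $\Re(\chi_j^{-1}\nm)=j/2>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_nonvanishing}]
Enlarge $S$ so that one $E_v$ is a field and $\chi$ is unramified outside $S$. Choose $v_1\notin S$. If $\chi^2\neq\nm$, we choose it such that $\chi_{v_1}^2\neq\nm$, which is possible by weak approximation.

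At $v\in S$, take the functions of Lemma \ref{lemma_gamma}. At $v_1$, take the characteristic functions of $X+\pi^a\fg(\cO)$ and $e_1+\pi\cO^n$, with $a$ large. Then $J_{v_1}$ is a positive constant by paragraph \ref{pg_cyclic}. At all other places, take $\one_{\fg(\cO)}$ and $\one_{\cO^n}$.

By the product formula, only nilpotent $Y$ occur in $\Theta_\varphi$. By the choice at $v_1$, the pairs $(Y,\xi)$ that occur in $\Theta_\varphi\cdot\Eis$ lie in the free $G_F$-orbit of $(X,e_1)$. Unfolding gives
\begin{equation}\label{product}
\int_{[G]}\Theta_\varphi(x)\Eis(x,\Phi,\chi,s)\,dx=\prod_vJ_v(s)=\rho(s)\prod_{j=1}^n\frac{L(\chi_j,0)}{L_{v_1}(\chi_j,0)},
\end{equation}
where $\rho$ is holomorphic and non-zero at $s=0$. Absolute convergence for large $\Re s$ follows from \eqref{local}, applied to $|\varphi|$, $|\Phi|$ and $|\chi|$.

At $s=0$, we have $\Re\chi_j=1-j/2$. So the factors with $j\geq3$ have order $0$. The factor with $j=2$ has order $0$ by the choice of $v_1$; if $\chi^2=\nm$, two simple poles cancel. Thus \eqref{product} has order $\ord L(\chi)$.

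By Lemma \ref{lemma_theta} and \eqref{hecke}, the left-hand side is a finite sum of holomorphic multiples of series $L_E(\chi\circ\N,s)$, where $E$ has the prescribed completions. One of them has order at most $\ord L(\chi)$, and \eqref{artin} gives equality.
\end{proof}

\begin{cor}\label{cor_m}
Let $\Re\chi\leq1/2$ and $a=\#\{v\in\Sigma\mid\chi_v=1\}$. The minimum of $m_E(\chi,\Sigma)$ over all extensions $E$ is
\[ m(\chi,\Sigma)=\begin{cases}\ord L(\chi)&\text{if }\Re\chi=1/2,\\ a-1&\text{if }\chi^n=1\text{ and }a=\#\Sigma,\\ a&\text{otherwise.}\end{cases} \]
In particular, $m(\chi,\Sigma)=0$ unless $\Re\chi\in\{0,1/2\}$.
\end{cor}

\begin{proof}
For $\Re\chi\neq0$, use paragraph \ref{pg_L} and Theorem \ref{thm_nonvanishing}. Let $\Re\chi=0$. An extension with $\chi\circ\N=1$ exists if and only if $\chi^n=1$, and it has $m_E=\#\Sigma-1$. An extension with $\chi\circ\N\neq1$ has $m_E\geq a$. If $\chi\neq1$, equality holds for any $E$ that splits completely at $\Sigma$ and at a place with $\chi_v\neq1$.
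\end{proof}

\part{Toroidal functions are Eisenstein series}\label{part3}

We write a certain Fourier coefficient as a sum of toroidal integrals. Its vanishing forces a function to be minimal, and a local uniqueness theorem then identifies the function.

\section{A Fourier coefficient as a sum of toroidal integrals}

\begin{pg}\label{pg_V}
The centralizer of $X$ is $ZU$, where $U$ consists of the elements of $N$ that are constant along each diagonal. Let $V=\{u+te_{1,n-1}\mid u\in U\}$. This is a subgroup of $N$, and $\tau(u)=u_{1,n-1}-u_{2,n}$ is a homomorphism on $V$ with kernel $U$. For $u\in V$, we have
\begin{equation}\label{conj}
u^{-1}Xu=X-\tau(u)e_{1n}.
\end{equation}
Let $A\subset V$ be the subgroup of matrices whose off-diagonal entries vanish outside the positions $(1,n-1)$, $(2,n)$ and $(1,n)$. For $n=3$, we have $A=V=N$. For $A\subset H\subset V$, put
\[ f_H(g)=\int_{[H]}f(ug)\,\psi(-\tau(u))\,du. \]
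Both locally and globally, we define
\[ h^\beta_\varphi(x)=\int\varphi\bigl(x^{-1}(X+te_{1n})x\bigr)\,\psi(-\beta t)\,dt. \]
By \eqref{conj}, $h^1_\varphi(ux)=\psi(-\tau(u))h^1_\varphi(x)$ for $u\in V$. In the next four lemmas, $k$ is a completion of $F$ with integers $\cO$, and all groups are groups of $k$-points.
\end{pg}

\begin{lemma}\label{lemma_unram}
Let $\psi$ have conductor $\cO$ and let $\varphi=\one_{\fg(\cO)}$. Then $h_\varphi^\beta=0$ unless $\beta\in\cO$. The function $h^1_\varphi$ is supported on $ZV\,G(\cO)$ and equals $1$ on $G(\cO)$.
\end{lemma}

\begin{proof}
Let $h_\varphi^\beta(ud)\neq0$ with $u\in N$ and $d$ diagonal. The superdiagonal entries show that $d_{i+1}/d_i\in\cO$ for all $i$. The integral runs over a coset of $(d_1/d_n)\cO$, so $|\beta|\leq|d_n/d_1|\leq1$.

If $\beta=1$, this forces $d\in Z\,G(\cO)$. By \eqref{conj}, the matrix $(u'u)^{-1}Xu'u$ is then integral for some $u'\in V$. By paragraph \ref{pg_cyclic}, $u'u\in U\,N(\cO)$. The value on $G(\cO)$ is clear.
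\end{proof}

\begin{lemma}\label{lemma_test}
Let $\Omega\subset\fg(k)$ be open and stable under conjugation and under $k^\times$. Suppose that $\Omega$ contains a matrix $\gamma\in e_{n1}+k[X]$. Let $K'\subset G(\cO)$ be an open subgroup. Then there is a $\varphi\in\cS(\fg(k))$ with the following properties.
\begin{enumerate}
\item The support of $\hat\varphi$ lies in $\Omega$.
\item Every nilpotent matrix in $\supp\varphi$ is conjugate to $X$, and $h_\varphi^\beta=0$ unless $|\beta-1|<1$.
\item The function $h_\varphi^1$ has compact support modulo $ZV$. If $W$ is a right $K'$-invariant function with $W(zux)=\psi(\tau(u))W(x)$ for $z\in Z$ and $u\in V$, then $\int_{ZV\backslash G}h_\varphi^1W=W(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $a\in k$ large, and then $c\in k$ large in terms of $a$. Put
\[ b=c^{n-2},\quad\rho=a/b,\quad L=\rho\,\fg(\cO),\quad J=1+L,\quad d=\diag(c^{n-1},\dots,c,1), \]
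\[ \varphi_0(Y)=\psi\bigl(b\tr\gamma(Y-X)\bigr)\,\one_L(Y-X),\qquad\varphi(Y)=\varphi_0(c\,d^{-1}Yd). \]
The support of $\hat\varphi_0$ is $b(\gamma+a^{-1}\fg(\cO)^\perp)$, which lies in $\Omega$ for large $a$. This proves (1).

By paragraph \ref{pg_cyclic}, every nilpotent matrix in $X+L$ is $J$-conjugate to $X$. Since $c\,d^{-1}(X+te_{1n})d=X+b^{-1}te_{1n}$, we have
\[ h_\varphi^\beta(dxd^{-1})=|b|\int\varphi_0\bigl(x^{-1}(X+te_{1n})x\bigr)\psi(-b\beta t)\,dt. \]
By \eqref{conj}, this vanishes unless $x\in ZVJ$.

Let $x=1+\kappa\in J$. The integrand is supported on $t\in\rho\cO$, where
\[ x^{-1}(X+te_{1n})x\equiv X+[X,\kappa]+te_{1n}\pmod{\rho^2\fg(\cO)}. \]
The error does not affect $\varphi_0$, because $b\rho^2=a^2/b$ is small. Now $[\gamma,X]=e_{n2}-e_{n-1,1}$ and $\tr\gamma e_{1n}=1$. Hence
\begin{equation}\label{hvalue}
h_\varphi^\beta(dxd^{-1})=|b|\,\psi\bigl(b(\kappa_{2n}-\kappa_{1,n-1})\bigr)\int_{\rho\cO}\psi(b(1-\beta)t)\,dt.
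\end{equation}
This is zero unless $\psi$ is trivial on $a(1-\beta)\cO$, which proves (2).

Clear the entry $(2,n)$ of $x$ with the last row, and then the entries $(1,n-1)$ and $(1,n)$ with the last two rows. This gives $x=x_1x_2$ with $x_1\in A\cap J$ and $x_2\in J$, where $x_2$ vanishes at these three positions and $\tau(x_1)\equiv\kappa_{1,n-1}-\kappa_{2n}$ modulo $\rho^2$. Conjugation by $d$ multiplies the entry $(i,j)$ by $c^{j-i}$. So all entries of $dx_2d^{-1}-1$ lie in $(a/c)\cO$, and $dx_2d^{-1}\in K'$. It follows that
\[ W(dxd^{-1})=\psi\bigl(b(\kappa_{1,n-1}-\kappa_{2n})\bigr)W(1). \]
The support of $h^1_\varphi$ is $ZVdJd^{-1}$. By \eqref{hvalue}, $h^1_\varphi W$ is a fixed positive multiple of $W(1)$ on this set. Rescaling $\varphi$ gives (3).
\end{proof}

If $p$ divides $n$, the support of $\hat\varphi$ may contain inseparable matrices. The next lemma removes them.

\begin{lemma}\label{lemma_sep}
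Suppose that all matrices in $\supp\hat\varphi$ have irreducible characteristic polynomial, and let $K'\subset G(\cO)$ be an open subgroup. Then there is a $\varphi'\in\cS(\fg(k))$ such that $\hat\varphi'$ is supported on the separable matrices in $\supp\hat\varphi$, and such that the averages of $\varphi$ and $\varphi'$ under $K'$-conjugation agree on nilpotent matrices.
\end{lemma}

\begin{proof}
The average of $\varphi$ at $Y$ is $\int\hat\varphi(\gamma)j(\gamma,Y)\,d\gamma$, where
\[ j(\gamma,Y)=\int_{K'}\psi(\tr x\gamma x^{-1}Y)\,dx. \]
Let $\gamma$ be a $K'$-conjugate of an element of $\supp\hat\varphi$. Its centralizer is a field, so it commutes with no non-zero nilpotent matrix. By compactness, $\|[\gamma,Y]\|\geq\delta\|Y\|$ for all such $\gamma$ and all nilpotent $Y$, with $\delta>0$ fixed.

Let $Y$ be nilpotent and large. On the subgroup of all $x=1+\kappa$ with $\|\kappa\|\leq\|Y\|^{-2/3}$, the integrand is $\psi(\tr\gamma Y)\psi(\tr\kappa[\gamma,Y])$. The second factor is a non-trivial character of $\kappa$. So $j(\gamma,Y)=0$ for nilpotent $Y$ outside a fixed compact set.

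Consequently, $\supp\hat\varphi$ has a finite open partition such that $j(\cdot,Y)$ is constant on each piece for every nilpotent $Y$. The separable matrices are open and dense. In each piece, we move the mass of $\hat\varphi$ to a small ball of separable matrices.
\end{proof}

Call an \'etale $k$-algebra of degree $n$ \emph{accessible} if it is isomorphic to $k[\gamma]$ for some $\gamma\in e_{n1}+k[X]$.

\begin{lemma}\label{lemma_access}
If $p\geq n-1$, then every \'etale algebra of degree $n$ is accessible.
\end{lemma}

\begin{proof}
Let $Y=c_1X+\dots+c_{n-1}X^{n-1}$. The characteristic polynomial of $e_{n1}+Y$ is $t^n-\sum_{j=1}^{n-1}(Y^j)_{1n}\,t^{n-1-j}$. We have $(Y^{n-1})_{1n}=c_1^{n-1}$. For $j\leq n-2$, the entry $(Y^j)_{1n}$ is $jc_1^{j-1}c_{n-j}$ plus a polynomial in $c_1,\dots,c_{n-j-1}$. So every monic polynomial of degree $n$ with trace zero and constant term $-c_1^{n-1}\neq0$ occurs.

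Since $n\geq3$, a general element $\theta$ of trace zero in the given algebra is an invertible generator. If its characteristic polynomial has constant term $-e$, then that of $\theta/e$ has constant term $-(1/e)^{n-1}$.
\end{proof}

\begin{pg}\label{pg_family}
Fix a place $v_0$, a finite set $S_0$ of other places, possibly empty, and accessible algebras $E_w$ for $w\in S_0$. Let $\fE$ be the set of extensions $E$ that are totally ramified at $v_0$ and satisfy $E\otimes F_w\simeq E_w$ for $w\in S_0$. It is non-empty by weak approximation.
\end{pg}

\begin{thm}\label{thm_coefficient}
If $f\in\cC$ is $E$-toroidal for all $E\in\fE$, then $f_V=0$.
\end{thm}

\begin{proof}
The hypothesis is stable under translation, so it suffices to show $f_V(1)=0$. Let $f$ be invariant under $\prod K'_w\subset K$. Choose a finite set $S\supset S_0\cup\{v_0\}$ outside which $K'_w=K_w$ and $\psi_w$ has conductor $\cO_w$.

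Let $\Omega_{v_0}$ be the set of invertible matrices whose eigenvalues all have the same valuation and whose determinant has valuation prime to $n$. These matrices generate totally ramified fields of degree $n$. The set $\Omega_{v_0}$ contains $e_{n1}+\pi X$, whose characteristic polynomial is $t^n-\pi^{n-1}$. For $w\in S_0$, let $\Omega_w=\{\gamma\mid F_w[\gamma]\simeq E_w\}$. For the other $w\in S$, let $\Omega_w=\fg(F_w)$.

Take $\varphi_w$ from Lemma \ref{lemma_test} for $w\in S$, and $\varphi_w=\one_{\fg(\cO_w)}$ for $w\notin S$. Only conjugates of $X$ occur in $\Theta_\varphi^\nil$. By \eqref{conj} and Poisson summation in $t$,
\[ \Theta_\varphi^\nil(x)=\sum_{\delta\in Z_FV_F\backslash G_F}\ \sum_{\beta\in F}h_\varphi^\beta(\delta x). \]
A non-zero term has $|\beta-1|_w\leq1$ for all $w$, with strict inequality on $S$. So $\beta=1$. Lemmas \ref{lemma_unram} and \ref{lemma_test} now give
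\begin{equation}\label{identity}
\int_{[G]}f\,\Theta_\varphi^\nil=\int_{Z_\A V_\A\backslash G_\A}h^1_\varphi\,f_V=f_V(1).
\end{equation}
Replace $\varphi_{v_0}$ by the function of Lemma \ref{lemma_sep}. This does not change the left-hand side, since $f$ is $K'_{v_0}$-invariant. By paragraph \ref{pg_nil}, with $v_1\notin S$, the left-hand side is then a finite combination of toroidal integrals for extensions in $\fE$. So it vanishes.
\end{proof}

\section{Minimality}

\begin{lemma}\label{lemma_exchange}
If $f_V=0$, then $f_A=0$.
\end{lemma}

\begin{proof}
Let $V_i\subset V$ be the subgroup on which the first $i-1$ superdiagonals vanish. Then $V_1=V$ and $V_{n-2}=A$. Let $i\leq n-3$ and suppose that $f_{V_i}=0$. For $u\in V_i$, let $u_i$ be the common entry on the $i$-th superdiagonal. The function $f_{V_{i+1}}(ug)\psi(-\tau(u))$ depends only on $u_i\in\A/F$.

For $\alpha\in F$, put $\delta=x_{1,n-1-i}(\alpha)$. Then $\delta u\delta^{-1}=u+\alpha e_{1,n-1-i}(u-1)$. So $\delta$ normalizes $V_i$, and $\tau(\delta u\delta^{-1})=\tau(u)+\alpha u_i$. The Fourier coefficient of our function at $\alpha$ is therefore $f_{V_i}(\delta g)=0$. Hence $f_{V_{i+1}}=0$.
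\end{proof}

\begin{pg}\label{pg_W}
Let $C$ and $C'$ be the subgroups of $N$ whose off-diagonal entries lie in the last column and in the first row, respectively. Put
\[ W_f(g)=\int_{[C]}f(cg)\psi(-c_{1n})\,dc,\qquad W'_f(g)=\int_{[C']}f(cg)\psi(-c_{1n})\,dc. \]
All non-trivial characters of $[C]$ are conjugate under $\GL_{n-1}(F)$. So if $W_f=0$, then $f$ is left invariant under $C_\A$ and its $G_F$-conjugates, and thus $f\in\cD$.

Let $R$ be the group of all $\diag(b,1)$, where $b\in\GL(n-1)$ has first row $(1,0,\dots,0)$. Let $R'$ be the group of all $\diag(1,b)$, where $b$ has last column ${}^t(0,\dots,0,1)$. Let $R_1$ and $R'_1$ be the subgroups of determinant $1$. We call $f$ \emph{minimal} if $W_f$ is left invariant under $R_1(\A)$ and $W'_f$ is left invariant under $R'_1(\A)$.
\end{pg}

\begin{prop}\label{prop_minimal}
If $f\in\cC$ is $E$-toroidal for all $E\in\fE$, then $f$ is minimal.
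\end{prop}

\begin{proof}
We know that $f_A=0$. If $n=3$, let $(i,j)=(2,1)$. If $n\geq4$, let $i\neq j$ lie between $2$ and $n-1$. Consider the function $t\mapsto W_f(x_{ij}(t)g)$ on $\A/F$. Each of its non-trivial Fourier coefficients contains an inner integral over the group generated by $x_{ij}$, $x_{in}$ and $x_{1n}$, which is normal in the group generated by $C$ and $x_{ij}$. The character is non-trivial on $x_{ij}$ and $x_{1n}$ and trivial on $x_{in}$. A monomial matrix in $G_F$ conjugates this group and character to $A$ and $\psi\circ\tau$. So the coefficient vanishes, and $W_f$ is left invariant under $x_{ij}(\A)$.

For $n\geq4$, the commutator of $x_{ij}(t)$ with the rational element $x_{j1}(1)$ is $x_{i1}(t)$. So $W_f$ is also invariant under $x_{i1}(\A)$. These root groups generate $R_1$.

The automorphism given by $\iota$ and conjugation with the antidiagonal permutation matrix preserves the hypothesis. It exchanges $(C,R_1)$ with $(C',R_1')$ and replaces $\psi$ by $\psi^{-1}$. This gives the claim for $W'_f$.
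\end{proof}

\section{The local model of minimal functions}

\begin{pg}\label{pg_model}
Let $k$ be a completion of $F$, and let $M$ be a smooth representation of $k^\times$. For $y=(y_2,\dots,y_{n-1})$, put $r(y)=1+\sum y_je_{1j}$. Let $\cW(M)$ be the space of smooth functions $W:G(k)\to M$ such that
\begin{enumerate}
\item[(a)] $W(zcrg)=\psi(c_{1n})\,(\det r)\cdot W(g)$ for $z\in Z$, $c\in C$ and $r\in R$;
\item[(b)] $W'(g)=\int_{k^{n-2}}W(r(y)g)\,dy$ is left invariant under $R'_1$.
\end{enumerate}
For $c\in C$, condition (a) gives
\begin{equation}\label{heis}
W(r(y)cg)=\psi\Bigl(c_{1n}+\sum y_jc_{jn}\Bigr)W(r(y)g).
\end{equation}
By smoothness, the integrand in (b) therefore has compact support. Note also that $W'(rg)=|\det r|^{-1}(\det r)\cdot W'(g)$ for $r\in R'$.

For $\Phi\in\cS(k^n)$ and $\mu\in M$, put
\[ W_{\Phi,\mu}(g)=\int_{k^\times}\Bigl(\int_k\Phi\bigl(z(e_1+te_n)g\bigr)\psi(-t)\,dt\Bigr)\,(z^n\det g)\cdot\mu\ d^\times z. \]
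The inner integral has compact support in $z\in k^\times$. Condition (a) is clear. In $W'_{\Phi,\mu}$, one integrates over all vectors $(1,y,t)$ against $\psi(-t)$, and $R'_1$ preserves this integral. So $W_{\Phi,\mu}\in\cW(M)$.
\end{pg}

\begin{pg}\label{pg_kirillov}
The \emph{Kirillov function} of $W\in\cW(M)$ is the function on $k^{n-1}-\{0\}$ given by
\[ \kappa_W(y)=(\det b)^{-1}\cdot W(\diag(b,1)), \]
where $b\in\GL_{n-1}(k)$ has first row $y$. Translation by $\diag(b,1)$ turns it into $(\det b)\cdot\kappa_W(yb)$. Translation by $c\in C$ multiplies it by $\psi(\sum y_ic_{in})$. In particular, $\kappa_W$ vanishes for large $y$.

Put $\tilde\Phi(y,\eta)=\int\Phi(y,t)\psi(-t\eta)\,dt$. The Kirillov function of $W_{\Phi,\mu}$ is
\[ \int_{k^\times}\tilde\Phi(zy,z^{-1})\,|z|^{-1}\,z^n\cdot\mu\ d^\times z. \]
Let $\Psi\in\cS(k^{n-1}-\{0\})$, and let $O\subset\cO^\times$ be an open subgroup that fixes $\Psi$. Define $\Phi$ by $\tilde\Phi=\vol(O)^{-1}\Psi\otimes\one_O$. Then $\Phi(0)=\hat\Phi(0)=0$, and $W_{\Phi,\mu}$ has Kirillov function $\Psi\otimes\mu$ for every $\mu\in M^O$.
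\end{pg}

\begin{lemma}\label{lemma_inj}
A function $W\in\cW(M)$ is determined by $\kappa_W$.
\end{lemma}

\begin{proof}
Let $P$ and $P'$ be the parabolic subgroups with unipotent radicals $C$ and $C'$. The set $RB$ is dense in $P$, and $R'B$ is dense in $P'$. By \eqref{heis} and Fourier inversion, $W$ vanishes on $B$ if and only if $W'$ does. So the conditions $\kappa_W=0$, $W|_P=0$ and $W'|_{P'}=0$ are equivalent. The functions that satisfy them form a subspace that is stable under $P$ and $P'$, hence under $G(k)$. They all vanish at $1$, so they are zero.
\end{proof}

\begin{lemma}\label{lemma_spherical}
Let $\psi$ have conductor $\cO$. If $W\in\cW(M)$ is right invariant under $\SL_n(\cO)$, then $W=W_{\Phi,\mu}$ with $\Phi=\one_{\cO^n}$ and $\mu=W(1)$.
\end{lemma}

\begin{proof}
By (a), $z^n\cdot\mu=\mu$ for $z\in\cO^\times$, and therefore $W_{\Phi,\mu}(1)=\mu$. Subtracting, we may assume $W(1)=0$.

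The function $\kappa_W(y)$ depends only on $\|y\|$ and vanishes for $\|y\|>1$. Let $\kappa_j$ be its value for $\|y\|=|\pi|^j$. Then $\kappa_0=0$, so $W'(1)=0$. Hence $W'$ vanishes on $ZR'\SL_n(\cO)$.

Let $j\geq1$, and suppose that $\kappa_i=0$ for $i<j$. Put $g=x_{2n}(\pi^{-j})\diag(\pi^j,1,\dots,1)$. Then $g=\pi^j\diag(1,b)$, where the last column of $b^{-1}$ is the primitive vector ${}^t(-1,0,\dots,0,\pi^j)$. So $g\in ZR'\SL_n(\cO)$. By \eqref{heis},
\[ 0=W'(g)=\int\psi(\pi^{-j}y_2)\,\pi^j\cdot\kappa_W(\pi^j,y)\,dy=\vol(\pi^j\cO^{n-2})\ \pi^j\cdot\kappa_j. \]
Thus $\kappa_W=0$, and Lemma \ref{lemma_inj} applies.
\end{proof}

\begin{prop}\label{prop_model}
The functions $W_{\Phi,\mu}$ span $\cW(M)$.
\end{prop}

\begin{proof}
Their span $\cW_0$ is stable under $G(k)$. Left translation by $\diag(a,1,\dots,1)$ identifies the spaces $\cW_0\subset\cW(M)$ with those for $\psi(a\,\cdot)$. So we may assume that $\psi$ has conductor $\cO$.

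Let $W\in\cW(M)$ and $c\in C$. The Kirillov function of $cW-W$ has compact support in $k^{n-1}-\{0\}$. By paragraph \ref{pg_kirillov} and Lemma \ref{lemma_inj}, $cW-W\in\cW_0$. Thus $C$ acts trivially on $\cW(M)/\cW_0$, and so does its normal closure $\SL_n(k)$. Hence $W$ is congruent modulo $\cW_0$ to its average over $\SL_n(\cO)$. This average lies in $\cW_0$ by Lemma \ref{lemma_spherical}.
\end{proof}

\section{Minimal toroidal functions}

\begin{pg}\label{pg_global}
Let $M$ be the space of smooth functions on $\A^\times/F^\times$, on which $\A^\times$ acts by translation. For $\Phi\in\cS(\A^n)$ and $\mu\in M$, define $W_{\Phi,\mu}$ by the adelic version of the integral in paragraph \ref{pg_model}. Whenever it converges, put
\[ \theta(\Phi,\mu)(g)=\int_{F^\times\backslash\A^\times}\ \sum_{\xi\in F^n-\{0\}}\Phi(z\xi g)\,\mu(\det zg)\,d^\times z. \]
For $\mu=\chi\nm^s$, this is the series \eqref{eis}. If $\Phi(0)=\hat\Phi(0)=0$, then the sum has compact support in $z$ by Poisson summation, and $\theta(\Phi,\mu)\in\cC$ for every $\mu$.

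Only the vectors $\xi=\alpha e_1+\alpha'e_n$ with $\alpha\neq0$ contribute to the Fourier coefficient along $C$. Unfolding the sums over $\alpha$ and $\alpha'$ gives
\begin{equation}\label{whit}
W_{\theta(\Phi,\mu)}(g)=W_{\Phi,\mu}(g)(1).
\end{equation}

For minimal $f$, define $\bW_f:G_\A\to M$ by
\[ \bW_f(g)(a)=W_f(\diag(1,a,1,\dots,1)g). \]
\end{pg}

\begin{lemma}\label{lemma_global}
Let $f$ be minimal. Then $\bW_f$ satisfies conditions \textup{(a)} and \textup{(b)} of paragraph \ref{pg_model} at every place. It is a finite sum $\sum W_{\Phi_i,\mu_i}$, where the $\mu_i$ lie in the $\A^\times$-module generated by the values of $\bW_f$.
\end{lemma}

\begin{proof}
Condition (a) is clear. Fourier expansion along $C$ gives
\[ \int_{\A/F}f(x_{1n}(t)g)\psi(-t)\,dt=\sum_{y\in F^{n-2}}W_f(r(y)g). \]
Integrating over the rest of $[C']$, we find $W'_f(g)=\int_{\A^{n-2}}W_f(r(y)g)\,dy$. Fix a place $v$ and $r'\in R'_1(F_v)$, and put
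\[ H(g)=\int_{F_v^{n-2}}\bigl(W_f(r(y)r'g)-W_f(r(y)g)\bigr)dy. \]
By minimality, the integral of $H(r(y)g)$ over the adeles $y$ away from $v$ is zero for all $g$. Replace $g$ by $cg$, where $c\in C_\A$ is trivial at $v$. Then \eqref{heis} and Fourier inversion give $H=0$. This proves (b).

Choose a finite set $S$ outside which $f$ is $K_w$-invariant and $\psi_w$ has conductor $\cO_w$. Apply Proposition \ref{prop_model} at the places of $S$ in turn, with coefficients in the functions of the remaining variables that satisfy (a) and (b). This writes the restriction of $\bW_f$ to $\prod_{v\in S}G(F_v)$ in the required form. Put $\Phi_{i,w}=\one_{\cO_w^n}$ for $w\notin S$. Lemma \ref{lemma_spherical} extends the identity to $G_\A$, one place at a time.
\end{proof}

\begin{lemma}\label{lemma_finite}
Let $f$ be minimal, and $E$-toroidal for one extension $E$. Then every value of $\bW_f$ generates a finite-dimensional $\A^\times$-module.
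\end{lemma}

\begin{proof}
After a translation, it suffices to treat $\mu=\bW_f(1)$. This function factors through $\Gamma=\A^\times/F^\times O$ for some compact open subgroup $O$, and $\Gamma$ is finitely generated of rank $1$. Choose $S$ as in the last proof, and so large that $F_S^\times=\prod_{v\in S}F_v^\times$ maps onto $\Gamma$.

For $v\in S$, choose $\Psi_v\neq0$ and $\Phi_v$ as in paragraph \ref{pg_kirillov}, using a subgroup of $O$. Put $\Psi=\bigotimes\Psi_v$, and $\Phi_w=\one_{\cO_w^n}$ for $w\notin S$.

Let $a\in F_S^\times$. Integration over $C(F_S)$ multiplies the Kirillov function of $\bW_f$ at $S$ by any Schwartz-Bruhat function. So we can cut it down to a small neighbourhood of $(1,0,\dots,0)$, where its value is $\mu$. Matrices of determinant $a$ move this point to any other. Hence there is a linear combination $f_a$ of $G(F_S)$-translates of $f$ whose Kirillov function at $S$ is $\Psi\otimes(a\cdot\mu)$.

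By Lemmas \ref{lemma_inj} and \ref{lemma_spherical}, $\bW_{f_a}=W_{\Phi,a\cdot\mu}$. So $f_a-\theta(\Phi,a\cdot\mu)\in\cD$ by \eqref{whit} and paragraph \ref{pg_W}. Choose $c\in C(F_S)$ that does not fix $\Psi$, and put $\Phi'=\Phi(\cdot\,c)-\Phi$. Then
\[ \theta(\Phi',a\cdot\mu)=cf_a-f_a \]
is $E$-toroidal for every $a$.

For each $g$, the toroidal integral $\theta(\Phi',\mu')_T(g)$ is a fixed finite linear combination of values of the function $\mu'$ on $\Gamma$. It thus defines an element $\nu_g\in\CC[\Gamma]$, and we have shown that $\nu_g$ annihilates $\mu$.

Let $\chi$ be a quasi-character of $\Gamma$ with $\Re\chi<0$. Then $\theta(\Phi',\chi)\in\cE(\chi)$ is non-zero, since its Kirillov function is non-zero. By Theorem \ref{thm_single}, $\chi(\nu_g)\neq0$ for some $g$. The quasi-characters of $\Gamma$ form finitely many copies of $\CC^\times$, so the $\nu_g$ have finitely many common zeros. Hence they generate an ideal of finite codimension.
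\end{proof}

\begin{thm}\label{thm_eisenstein}
Let $f\in\cC$, and suppose that $f\notin\cE$. Then for every place $v_0$, there is an extension $E$, totally ramified at $v_0$, such that $f$ is not $E$-toroidal. If $p\geq n-1$, one can also prescribe the \'etale algebras $E\otimes F_w$ at finitely many other places. In particular, $\cC_\tor\subset\cE$.
\end{thm}

\begin{proof}
By Lemma \ref{lemma_access}, the extensions in question form a set $\fE$ as in paragraph \ref{pg_family}. Suppose that $f$ is $E$-toroidal for all $E\in\fE$. Then $f$ is minimal. By Lemmas \ref{lemma_global} and \ref{lemma_finite}, $\bW_f=\sum W_{\Phi_i,\mu_i}$, where each $\mu_i$ is a linear combination of functions $\chi(a)(\log|a|)^j$.

Differentiating \eqref{whit} for $\mu=\chi\nm^s$, we find an $f'\in\cE$ with $W_{f'}=W_f$. Then $f-f'\in\cD\subset\cE$, a contradiction.
\end{proof}

\part{The space of toroidal automorphic forms}\label{part4}

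It remains to separate the contributions of the different quasi-characters and to count.

\section{A decomposition of the space of toroidal forms}

\begin{pg}
For $\Re\chi\in\{0,1/2\}$, and with $m(\chi,\Sigma)$ as in Corollary \ref{cor_m}, put
\[ \cT(\chi)=\sum_\Sigma\ \sum_{0\leq j<m(\chi,\Sigma)}\bigl\{\Eis^{(j)}(\Phi,\chi)\bigm|\Phi\in\cS(\chi,\Sigma)\bigr\}. \]
By Theorem \ref{thm_single} and Corollary \ref{cor_m}, $\cT(\chi)=\cE(\chi)\cap\cC_\tor$. For all other $\chi$ with $\Re\chi<1/2$, this intersection is zero.
\end{pg}

\begin{lemma}\label{lemma_basis}
The natural map $\bigoplus_\Sigma\bigoplus_{0\leq j<m(\chi,\Sigma)}\cS(\chi,\Sigma)\to\cT(\chi)$ is an isomorphism.
\end{lemma}

\begin{proof}
By paragraph \ref{pg_sigma}, we have to show that a function $f$ as in \eqref{form} with $0\leq l<m(\chi,\Sigma)$ is non-zero. The function $(\mathsf T_w-\lambda_w(\chi))^lf$ is a non-zero multiple of $\Eis^{(0)}(\Phi_l,\chi)$. By \eqref{whit}, its Fourier coefficient along $C$ is a tensor product of homogeneous local forms. By paragraph \ref{pg_kirillov}, these forms are non-zero on $\cS(F_v^n-\{0\})$. So the coefficient is non-zero by Lemma \ref{lemma_separate}.
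\end{proof}

\begin{thm}\label{thm_main}
Let $n\geq3$, and let $F$ be any global function field. Then
\[ \cC_\tor\ =\ \bigoplus_{\Re\chi=1/2}\cT(\chi)\ \oplus\bigoplus_{\Re\chi=0}\cT(\chi)\ \oplus\bigoplus_{\Re\chi=0}\cT(\chi)^\iota. \]
In particular, every smooth toroidal function is an automorphic form, and no non-zero cusp form is toroidal.
\end{thm}

\begin{proof}
By Theorem \ref{thm_eisenstein}, $\cC_\tor\subset\sum\cE(\chi)$. The eigenvalue $\lambda_w(\chi)$ is the sum of the values at $\pi_w$ of the $n$ quasi-characters
\[ \chi\nm^{-1},\ \dots,\ \chi\nm^{1-n},\ \chi^{1-n}. \]
By Chebotarev's theorem and linear independence of characters, the $\lambda_w(\chi)$ for almost all $w$ determine this multiset. Suppose that $\chi'\neq\chi$ gives the same multiset. The two progressions of length $n-1$ then share at least $n-2\geq1$ terms, so they differ by one step. It follows that $\{\chi,\chi'\}=\{\omega,\omega\nm\}$ with $\omega^n=1$. Hence the operators $\mathsf T_w$ separate the spaces $\cE(\chi)$, except for these pairs.

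Let $\omega^n=1$, and recall that $\cE(\omega\nm)=\cE(\omega^{-1})^\iota$. Using the projectors $\epsilon_v$ for $\omega$, we are reduced to a toroidal function
\[ f=f_0+f_1,\qquad f_0\in\cE(\omega,\Sigma),\quad f_1\in\cE(\omega^{-1},\Sigma)^\iota. \]

Suppose first that $\Sigma$ contains a place $v$. Let $\Pi_i$ be the representation of $G(F_v)$ generated by $f_i$. It has finite length. Its constituents other than $\omega_v\circ\det$ are isomorphic to $Q_v(\omega)$ for $i=0$, and to $Q_v(\omega^{-1})^\iota$ for $i=1$. Let $\Pi\subset\Pi_0\oplus\Pi_1$ be generated by $(f_0,f_1)$. Then $(\Pi_0\oplus\Pi_1)/\Pi$ is a quotient of both $\Pi_0$ and $\Pi_1$. By paragraph \ref{pg_local}, all its constituents are $\omega_v\circ\det$, so $\epsilon_v$ is the identity on it. It is generated by the image of $f_0$, and $\epsilon_vf_0=0$. So it is zero.

Therefore $f_0$ and $f_1$ are linear combinations of translates of $f$. They are toroidal, and they vanish if $f$ does. This gives the asserted direct sum for $\Sigma\neq\emptyset$.

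Now let $\Sigma=\emptyset$. For a place $v$ and $g\in G(F_v)$, the function $(1-\epsilon_v)gf$ is of the kind just treated, with $\Sigma=\{v\}$. Since $m(\omega^{\pm1},\{v\})=0$, it vanishes. So $\SL_n(\cO_v)$ acts trivially on the $G(F_v)$-span of $f$, and hence so does $\SL_n(F_v)$. This holds for all $v$, so $f\in\cD\cap\cC_\tor=0$.

The last claim holds because Laurent coefficients of Eisenstein series are orthogonal to cusp forms.
\end{proof}

\section{The dimension at every level}

\begin{pg}
Let $D=\sum d_vv$ be an effective divisor, and let $K(D)\subset K$ be the principal congruence subgroup. Let $\Xi(D)$ be the group of $\chi\in\Xi$ of conductor at most $D$. For $v$ in the support of $D$, written $v\mid D$, put
\[ P_v=\#\PP^{n-1}(\cO_v/\pi_v^{d_v}),\qquad h_v=\#\{\chi\in\Xi(D)\mid\chi_v=1\}. \]
The number $h_v$ is finite. Put $P=\prod_{v\mid D}P_v$, and let $P(\omega)$ be the product of the $P_v$ over those $v\mid D$ with $\omega_v=1$.

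Fix an idele of degree $1$. Let $F_D$ be the class field of the finite group of all $\omega\in\Xi(D)$ that are trivial on this idele, and let $g_D$ be its genus.
\end{pg}

\begin{thm}\label{thm_dimension}
Let $n\geq3$. The representation $\cC_\tor$ is admissible, and
\[ \dim\cC_\tor^{K(D)}=2g_DP+2P\sum_{v\mid D}h_v\Bigl(1-\frac1{P_v}\Bigr)-2\sum_{\substack{\omega\in\Xi(D)\\ \omega^n=1}}\bigl(P(\omega)-1\bigr). \]
In particular, $\dim\cC_\tor^K=2h(g_F-1)+2$.
\end{thm}

\begin{proof}
The isomorphism of Lemma \ref{lemma_basis} is $K$-equivariant for the action $(k\Phi)(\xi)=\chi(\det k)\Phi(\xi k)$. The stabilizer in $K(D)$ of a primitive vector has the same determinants as $K(D)$. So there are no invariants unless $\chi\in\Xi(D)$. In that case, the invariants in $\cS_v^0(\chi)\oplus\cS_v^1(\chi)$ have dimension $P_v$ for $v\mid D$. At the other places, they form the line $\cS_v^1(\chi)$.

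Thus a quasi-character $\chi\in\Xi(D)$ with $\Re\chi=1/2$ contributes $P\cdot\ord L(\chi)$. The field $F_D$ has constant field $\FF_q$, and its zeta function is the product of the $L(\omega,s)$ over the characters that define it. So these orders add up to $2g_D$. This gives the first term.

Let $\chi\in\Xi(D)$ with $\Re\chi=0$. First count $\cS(\chi,\Sigma)$ with multiplicity $\#\{v\in\Sigma\mid\chi_v=1\}$. Then each place $v\mid D$ with $\chi_v=1$ contributes $(P_v-1)P/P_v$. If $\chi^n=1$, the multiplicity must be lowered by $1$ for each non-empty set $\Sigma$ of such places. This removes
\[ \sum_{\Sigma\neq\emptyset}\ \prod_{v\in\Sigma}(P_v-1)=P(\chi)-1. \]
Since $\iota$ preserves $K(D)$, the spaces $\cT(\chi)^\iota$ contribute the same amount. This gives the other two terms.

For $D=0$, the extension $F_D/F$ is unramified of degree $h$, so $g_D=h(g_F-1)+1$.
\end{proof}

\begin{rem}
Let $F=\FF_q(t)$ and $n=3$, and let $D$ be a place of degree $2$. No $L$-series of conductor at most $D$ has a zero. Still, the trivial zeros give $\dim\cC_\tor^{K(D)}=2(q^4+q^2)$.
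\end{rem}

\begin{rem}\label{rem_two}
For $n=2$, Theorem \ref{thm_nonvanishing} and paragraph \ref{pg_L} give the non-vanishing theorem of \cite[Section 8]{Lorscheid} in every characteristic. That theorem is the only place where Lorscheid needs $p\neq2$. So his criterion for toroidal Eisenstein series and his dimension formula hold in characteristic $2$ as well.

Trivial zeros also occur for $n=2$. If $\chi^2\neq1$ and $\chi_v=1$ for some $v\in\Sigma$, then Proposition \ref{prop_order}, whose proof allows $n=2$, shows that $\Eis^{(0)}(\Phi,\chi)$ integrates to zero along all non-split tori for $\Phi\in\cS(\chi,\Sigma)$. These forms are ramified and not tempered. The temperedness argument in \cite[Section 10]{Lorscheid} does not cover them: it treats the global principal series as irreducible, whereas here the factor at $v$ is reducible.
\end{rem}

\begin{rem}
Two questions remain open. We do not know whether the condition $p\geq n-1$ is needed to prescribe completions in Theorem \ref{thm_eisenstein}. Nor do we know whether, for $n\geq3$, a function that is $E$-toroidal for a single extension $E$ must be minimal. If it must, then Lemmas \ref{lemma_global} and \ref{lemma_finite} show that it lies in $\cE$.
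\end{rem}

\end{document}
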